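# Sharing a graph: the first player's share and the complexity of optimal play

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players alternately take the vertices of a weighted graph, keeping the taken set connected. On a cycle this is the pizza game. We prove that on every graph of odd order with no subdivision of $K_t$, the first player secures a fraction $\Omega(1/(t\log t))$ of the weight. This is optimal up to the logarithm. The previous bound was exponentially small, and Gągol, Micek and Walczak expected a polynomial one. For weights in $\{0,1\}$ we find the exact order: $\Theta(1/t)$, and $\Theta(1/\log n)$ over all odd graphs with at most $n$ vertices. We also prove that deciding the winner is PSPACE-complete, answering a question of Cibulka, Kynčl, Mészáros, Stolař and Valtr.

## 1. Introduction

Let $G$ be a connected graph with nonnegative vertex weights $w$. Alice takes any vertex. Bob and Alice then alternately take *available* vertices, meaning untaken neighbours of taken ones, until none remain. Let $\mathsf A=\mathsf A(G,w)$ be the largest total weight Alice can guarantee. This is the graph game of Brown and Brown [2] on a connected board, also called the graph sharing game or game T. We address its two basic questions: how much can Alice get, and can optimal play be computed?

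### Previous results

On cycles Alice gets $4/9$ of the weight, and this is sharp [3, 7]. On trees of even order her share can be arbitrarily small, while on trees of odd order it is at least $1/4$ [8].

Odd order alone is not enough, as an example of Micek and Walczak shows [8]. Take edges $a_ib_i$ for $i\in[m]$. For each nonempty $X\subseteq[m]$, add a vertex adjacent to the $b_i$ with $i\in X$. Give each $a_i$ weight 1 and all other vertices weight 0. Alice gets only $1/m$ of the weight. This graph has $2^m+2m-1$ vertices. It has no $K_{m+2}$ minor, because deleting the $b_i$ leaves no edges.

Let $c_t$ be the share Alice can guarantee on all odd graphs with no $K_t$-subdivision. The example gives $c_t\le 1/(t-2)$. Gągol, Micek and Walczak [6] proved $c_t\ge 2^{-\mathrm{poly}(t)}$ and expected that $c_t=\Omega(t^{-\alpha})$ for some $\alpha\ge1$. For $\{0,1\}$ weights and an excluded $K_t$ minor, Gągol had proved $\Omega(t^{-3}\log^{-3/2}t)$; see [6].

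Optimal play can be computed in polynomial time on cycles [3], on sums of stacks and two-ended stacks [2], and on trees (Walczak; see [6]). Cibulka et al. proved two related games PSPACE-complete and left this one open [4, Problem 1].

### New results

**Theorem 1.** Let $G$ be a connected weighted graph of odd order $n\ge3$ with no $K_t$-subdivision, and put $d=\min\{t,\log n\}$. For an absolute constant $c>0$:

- (a) $\mathsf A\ge c\,w(G)/(t\log t)$;
- (b) $\mathsf A\ge c\,w(G)/(d\log n)\ge c\,w(G)/\log^2n$;
- (c) if all weights are 0 or 1, then $\mathsf A\ge c\,w(G)/d$.

Thus $c_t=t^{-1+o(1)}$, and the same holds for excluded minors. By the example, (c) is optimal in both $t$ and $n$. For arbitrary weights a gap of one logarithmic factor remains.

**Theorem 2.** Deciding whether $\mathsf A>w(G)/2$ is PSPACE-complete, even for bipartite graphs with weights in $\{0,1\}$.

Brown and Brown [2, §3.27] asked to what extent $\{0,1\}$ games with no unstarted component are easy to analyse. Every position after a first move is such a game, so computing their values is PSPACE-hard.

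The idea behind Theorem 1 is as follows. Alice selects a set of targets and avoids their neighbours. If the part of the graph that remains accessible has odd order, Bob must approach a target first, and she takes it. She then restores the parity by giving up other targets. An argument over $\mathbb F_2$ shows that $O(d)$ of them suffice.

### Notation and cited results

Logarithms have base 2, and implied constants are absolute. We write $N[U]$ for the closed neighbourhood of $U$, and $N(U)=N[U]\setminus U$. The graph $H\{S\}$ has vertex set $S$, with two vertices adjacent if $H$ has a path between them with no internal vertex in $S$.

We use two published structural results. The first needs no excluded subdivision.

**Theorem A** ([6, §4]). There is an absolute $c_0>0$ such that every connected weighted graph $H$ has a vertex set $S$ satisfying one of the following:

- (i) $S$ is connected, and the components of $H-S$ other than a heaviest one weigh at least $c_0w(H)$ in total;
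- (ii) $S$ is connected and $w(N(S))\ge c_0w(H)$;
- (iii) $w(S)\ge c_0w(H)$ and $H\{S\}$ is a cycle, a single edge or a single vertex.

**Theorem B** ([5, Theorem 4]). A graph with no $K_t$-subdivision has a tree-decomposition of adhesion less than $t^2$ in which every torso either has fewer than $t^2$ vertices of degree at least $2t^4$, or has no $K_{2t^2}$ minor.

## 2. Two elementary strategies

In Sections 2–7, $G$ is as in Theorem 1. Lowering weights cannot increase $\mathsf A$. At the cost of a constant factor, we round all positive weights down to powers of $K=50$. When we work with a set $Y$ of positive-weight vertices, called *targets*, all other weights are treated as zero.

The *class* $Y_j$ consists of the targets of weight $K^{-j}\max_Y w$. We write $Y_{<j}$ and $Y_{\le j}$ for unions of classes. For $X\subseteq Y$ we put $X_j=X\cap Y_j$, and so on. A set $Y$ is:

- *thin* if it is independent and no vertex has three neighbours in one class;
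- *regular* if it is thin and any two targets with a common neighbour lie in the same class;
- *sparse* if the sets $N[y]$, $y\in Y$, are pairwise disjoint.

**Lemma 3.** Either $\mathsf A\ge w(G)/18$, or there is a thin set of weight at least $w(G)/8$.

*Proof.* Take a maximal family of disjoint triples, each consisting of vertices of equal positive weight with a common neighbour. Fix one such neighbour, the *hub*, for each triple. Order the triples by nonincreasing weight.

Call a triple *open* if Alice owns none of its vertices, and either one of them is available or exactly one is taken. At each turn Alice *serves* the first open triple. She takes an available vertex of it if there is one, and otherwise its hub, which is then available. If no triple is open she moves arbitrarily.

Among the first $k$ triples, suppose she gets a vertex in $s$ and loses the other $\ell$ entirely. Let $\ell'$ be the number of lost triples that she served. She serves the first $k$ triples at most $2s+\ell'$ times in total. Bob's first move in a lost triple leaves it open. If she served that triple, so does his second move, since the hub has then been taken. Hence $\ell+\ell'\le 2s+\ell'$, and $s\ge k/3$. As this holds for every $k$, she gets at least $1/9$ of the weight of the triples.

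We may therefore assume that the remaining vertices carry half of the weight. Choose an independent set among them greedily, heaviest first. Choosing $y$ removes weight at most $w(y)(1+2\sum_{j\ge0}K^{-j})\le4w(y)$. The resulting set is thin. ∎

The next lemma follows the separator strategies of [6, 8].

**Lemma 4.** Let $Y$ be independent and let $S$ be connected. Suppose the targets outside $N[S]$ have total weight $a$, and those in any one component of $G-S$ weigh at most $b$. Then $\mathsf A\ge(a-b)/4$.

*Proof.* Ignore the targets in $N[S]$. Distribute the components of $G-S$ alternately to two *sides*, in order of decreasing weight. Each side weighs at least $m=(a-b)/2$.

Alice starts in $S$. While $S$ is not exhausted, she takes a heaviest available target if there is one, and otherwise a vertex of $S$. None of these moves makes a target available. So if she gains $g$ in this phase, Bob gains at most $g$. If the game ends in this phase we are done. Otherwise it is her turn, and the sides are independent games with remaining weights $m_1,m_2\ge m-2g$. Exactly one side has an odd number of remaining vertices.

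On one side alone, call the player who moves when an odd number of vertices remain Odd, and the other player Even. If Odd's optimal gain on side $i$ is $\alpha_i$, then Even's is $m_i-\alpha_i$.

By always moving in the odd side, Alice plays as Odd on both sides and gains $\alpha_1+\alpha_2$. By always moving in the even side, she plays as Even on both until one is exhausted, and gains at least $\min_i(m_i-\alpha_i)$. These guarantees sum to at least $\min_i m_i$. Hence $\mathsf A\ge g+(m-2g)/2=m/2$. ∎

## 3. Changing parity is cheap

Over $\mathbb F_2$, every function on $\{0,1\}^k$ is uniquely a sum of *monomials* $\prod_{i\in I}(1+x_i)$. Its *size* is the number of monomials. Setting a variable to 1 does not increase the size, and $x_1\cdots x_k$ has size $2^k$. A *2-DNF* will mean a possibly empty OR of terms of the form $x_i$ or $x_ix_j$.

**Lemma 5.** Suppose $x_1\cdots x_k=g+\varphi_1+\dots+\varphi_M$, where $M\ge1$ and the $\varphi_i$ are 2-DNFs. Then $2^{k/2}\le \operatorname{size}(g)+O(M^{11})$.

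*Proof.* Put $m=\lceil3\log(4M)\rceil$. Call a 2-DNF *wide* if it has $m$ terms on pairwise disjoint sets of variables.

If a 2-DNF is not wide, some set of at most $2m$ variables meets every term. Fixing these variables leaves a constant or an OR of variables, of size at most 2. The indicator functions of the assignments have total size at most $3^{2m}$. So the 2-DNF has size at most $2\cdot9^m$.

Set each variable to 1 independently with probability $1/2$. A wide 2-DNF fails to become the constant 1 with probability at most $(3/4)^m\le1/(4M)$. With probability at least $1/2$, at least $k/2$ variables stay free. Some outcome therefore leaves at least $k/2$ variables free and makes every wide $\varphi_i$ constant. Comparing sizes gives $2^{k/2}\le\operatorname{size}(g)+2M9^m$. ∎

Let $X$ be regular, and fix a root $r\notin N[X]$. The *regions of $X$* are the components of $G-N[X]$. Let $R(X)$ be the region containing $r$; it can only grow as $X$ shrinks. Call $F\subseteq X$ *rooted* if $F\subseteq R(X\setminus F)$. Unions of rooted sets are rooted.

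**Lemma 6.** Let $F_1,\dots,F_k$ be rooted sets, each with at most 25 elements. Suppose $R(X\setminus\bigcup_{i\in I}F_i)$ has odd order for $I=[k]$ and even order for every proper subset $I$. Then $k=O(d)$.

*Proof.* Let $x$ be the indicator vector of $I$. Let $\varphi_v(x)$ indicate that $v\in R(X\setminus\bigcup_{i\in I}F_i)$. Then
$$\sum_v\varphi_v=x_1\cdots x_k .$$

For $v\in R(X)$ we have $\varphi_v=1$. For $v\in N[X]$, rootedness shows that $\varphi_v=1$ exactly when the one or two targets in $N[v]\cap X$ have all been deleted. This is a 2-DNF. For $v$ in any other region $Q$, the function $\varphi_v=\varphi_Q$ is the OR of the $\varphi_u$ with $u\in N(Q)$, again a 2-DNF. Lemma 5 with $M\le n$ gives $k=O(\log n)$.

It remains to prove $k=O(t)$, and we may assume $k\ge t$. Put $T=\bigcup_iF_i$. Consider paths $y,u,\dots,u',y'$ with $y,y'\in T$ whose part strictly between $u$ and $u'$ is nonempty and lies in a region. Take a maximal family of these paths with distinct end pairs, distinct regions, and disjoint pairs $\{u,u'\}$. Let $U$ be the union of these pairs, so $|U|\le|T|^2$. Take also a maximal family of paths joining distinct pairs in $U$ through distinct regions. The two families use $O(k^4)$ regions.

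Let $Q$ be a region used by neither family. It has fewer than $t$ neighbours in $U$. Otherwise, by maximality, the second family joins $t$ of them pairwise and gives a $K_t$-subdivision.

Also, fewer than $2t$ members of $T$ have a neighbour in $N(Q)\setminus U$. Otherwise $t$ of them have distinct such neighbours, by regularity. The first family then joins these $t$ targets pairwise, again giving a subdivision.

So $\varphi_Q$ depends only on which of at most $4t$ particular members of $T$ are deleted. The same holds for $\varphi_v$ with $v\in N[X]$. The indicator that $y$ is not deleted is the monomial $\prod_{i:\,y\in F_i}(1+x_i)$, and products of monomials are monomials. Hence the total contribution of these functions has size at most
$$\sum_{s\le4t}\binom{25k}{s}\le(17k/t)^{4t}.$$
Each used region other than $R(X)$ contributes at most one 2-DNF. Lemma 5 gives $2^{k/2}\le(17k/t)^{4t}+O(k^{44})$, so $k=O(t)$. ∎

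## 4. The main strategy

Call a regular set $Y$ *shallow* if the following holds for every $j$. Any two vertices in one region of $Y_{<j}$ are joined by a walk in that region that meets $N[y]$ for at most 20 targets $y\in Y_j$.

**Proposition 7.** If $Y$ is shallow, then $\mathsf A=\Omega(w(Y)/d)$.

*Proof.* Scale the largest weight to 1. Alice starts by taking some $r\in Y_0$. She maintains a set $X\subseteq Y\setminus\{r\}$ of *live* targets. Say that $X$ is *good at level $j$* if $R(X_{\le j})$ has odd order and contains $Y_{\le j}\setminus X$. Every $X$ is good at level $-1$, since $n$ is odd.

**Repair claim.** Suppose $R(X_{<j})$ has odd order and contains $D=Y_{\le j}\setminus X$. Suppose $D$ meets at most $s+1$ regions of $X_{\le j}$. Then deleting at most $24s+Cd$ members of $X_j$ makes $X$ good at level $j$, where $C$ is absolute.

We first merge the regions that meet $D$. If there are at least two, take a path in $R(X_{<j})$ between members of $D$ in different regions. Assign to each vertex $v$ of the path that lies in $N[D]$ some $z(v)\in D\cap N[v]$. There are two consecutive such vertices $v,v'$ with $z(v),z(v')$ in different regions.

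The part of the path strictly between $v$ and $v'$ avoids $N[Y_{<j}]$. If it is nonempty, replace it by a walk given by shallowness. We obtain a walk from $z(v)$ to $z(v')$ in $R(X_{<j})$ that meets $N[y]$ for at most $20+2+2$ targets $y\in X_j$. Delete those targets. The two regions merge, and the deleted targets belong to the merged region. After at most $s$ such steps, all of $Y_{\le j}\setminus X$ lies in $R(X_{\le j})$.

Next we fix the parity. Let $U=X_j\cap R(X_{<j})$. For $y\in U$, applying the merging step to $X\setminus\{y\}$ shows that $y$ lies in a set $F_y\subseteq U$ of size at most 25 that is rooted in $X_{\le j}$.

Any member of $X_j$ with a neighbour in $R(X_{<j})$ belongs to $U$. Hence $R(X_{\le j}\setminus U)=R(X_{<j})$, which has odd order. Choose a minimal, possibly empty, family of sets $F_y$ whose deletion gives odd order. By Lemma 6 it has $O(d)$ members. This proves the claim.

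**The strategy.** Starting from $X=Y\setminus\{r\}$, Alice repairs levels $0,1,2,\dots$ in order. Repairs are only bookkeeping and use no moves. After each of her turns, $X$ will be good at every level and all taken vertices will lie in $R(X)$.

If Bob takes a vertex of $R(X)$, she takes another. This is possible because $R(X)$ is connected and has odd order, while an even number of vertices have been taken.

Otherwise Bob takes a vertex adjacent to one or two live targets, in a single class $i$. Alice takes one of these targets and deletes them all from $X$. They, and all taken vertices, lie in the new $R(X)$. Levels below $i$ are unaffected. She then repairs levels $i,i+1,\dots$ in order.

Let $a_j$ be the number of targets deleted at level $j$ in this repair. When she reaches level $j$, the only members of $Y_{\le j}\setminus X$ that can lie outside $R(X_{\le j})$ are those deleted earlier in this repair. These lie in $R(X_{<j})$, because level $j-1$ is good. So the claim applies and gives
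$$a_j\le24(a_i+\dots+a_{j-1})+Cd,\qquad\text{whence}\qquad a_j\le Cd\,25^{\,j-i}.$$
Since $K=50$, the repair deletes weight at most $2CdK^{-i}$, and Alice has just gained $K^{-i}$. The initial repair is charged to $r$ in the same way. When the game ends, $X$ is empty. Hence $w(Y)\le O(d)\,\mathsf A$. ∎

## 5. Regular sets

**Lemma 8.** If $Y$ is sparse, then $\mathsf A=\Omega(w(Y)/d)$.

*Proof.* As in [6], contract each $N[y]$ to a vertex of weight $w(y)$. Apply Theorem A. In case (i), undo the contractions and apply Lemma 4.

In case (ii) we get $Y'\subseteq Y$ with $w(Y')\ge c_0w(Y)$, and a connected set $S$ that avoids $N[Y']$ and is adjacent to $N[y]$ for every $y\in Y'$. Then $Y'$ is shallow. Indeed, consider a path in a region of $Y'_{<j}$ that meets some $N[y]$ with $y\in Y'_j$. Reroute it from the first such set, through $S$, to the last such set. Proposition 7 now applies.

In case (iii), keep only the targets on the cycle and scale their total weight to 1. We show $\mathsf A\ge1/12$. We may assume that each weighs less than $1/12$. List them in cyclic order as $y_1,\dots,y_m$, so $m\ge13$, and extend the indices periodically to $\mathbb Z$.

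Only consecutive sets $N[y_i]$ can be adjacent. Each component of $G-\bigcup_iN[y_i]$ is adjacent to one of these sets or to two consecutive ones. Let $B_i$ be $N[y_i]$ together with the components adjacent only to it. Let $C_i$ be the union of the components adjacent to both $N[y_i]$ and $N[y_{i+1}]$. Define
$$p_0=0,\qquad q_i=p_i+|B_i|,\qquad p_{i+1}=q_i+|C_i|\qquad(i\in\mathbb Z).$$
For $i+2\le j<i+m$, the set
$$R_{ij}=C_i\cup B_{i+1}\cup C_{i+1}\cup\dots\cup B_{j-1}\cup C_{j-1}$$
is connected and has order $p_j-q_i$. All its outside neighbours lie in $N(y_i)\cup N(y_j)$.

Remove three targets so as to leave three arcs of weight at least $1/3-2/12=1/6$ each. Lift the arcs to successive intervals $I_k\subset\mathbb Z$ with $I_{k+3}=I_k+m$. Let $\alpha_k$ be a parity that $p_i$ has on at least half the weight of $I_k$. Define $\beta_k$ likewise for $q_i$. Since $p_{i+m}=p_i+n$, we may choose $\alpha_{k+3}=\alpha_k+1$.

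There are $k<l\le k+2$ with $\alpha_l\ne\beta_k$. Otherwise $\alpha_{k+1}=\beta_k=\alpha_{k+2}$ for all $k$, and $\alpha$ would be constant. Let the live targets be the $y_i$ with $i\in I_k$ and $q_i\equiv\beta_k$, together with the $y_j$ with $j\in I_l$ and $p_j\equiv\alpha_l$.

Alice starts at the removed target just after $I_k$. If $y_i,y_j$ are the nearest untaken live targets on the two sides, then $R_{ij}$ has odd order and contains all taken vertices. She moves inside it until Bob leaves it, and then takes $y_i$ or $y_j$. Repeating this, she collects all live targets on one side, of weight at least $1/12$. ∎

**Proposition 9.** If $Y$ is regular, then $\mathsf A=\Omega(w(Y)/d)$.

*Proof.* Join two targets in an auxiliary graph $H$ if they have a common neighbour. Call a target *rich* if its degree in $H$ is at least 96. If the other targets carry half of the weight, a 96-colouring of them gives a sparse set of weight at least $w(Y)/192$, and Lemma 8 applies. Otherwise we construct a shallow set $Y'$ of rich targets, class by class.

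Suppose $Y'_{<j}$ has been chosen. Let $Z$ be a maximal set of rich targets of class $j$ with disjoint closed neighbourhoods in $H$. Then $|Z|\le|Y_j|/96$. Let $E$ be the union of the sets $N[y]$ over the rich $y\in Y_j$. Each $v\in E$ is joined to some $z(v)\in Z$ by a walk of length at most 5 inside $N[Y_j]$; we take $z(v)=v$ for $v\in Z$. By regularity these walks avoid $N[Y'_{<j}]$.

Let $Q$ be a region of $Y'_{<j}$ that meets $E$. If $v,v'$ are consecutive vertices of $E$ along a path in $Q$, then $z(v)$ and $z(v')$ are joined by a walk in $Q$ with at most 12 vertices in $E$. Such walks connect all of $Z\cap Q$. Taking a spanning tree of them gives a connected set $S_Q\subseteq Q$ that contains $Z\cap Q$ and has at most $12|Z\cap Q|$ vertices in $E$.

Let $Y'_j$ consist of the rich targets of class $j$ outside all the sets $N[S_Q]$. This discards at most $24|Z|\le|Y_j|/4$ targets.

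Any path in $Q$ that meets $E$ can be rerouted from its first vertex $v$ in $E$ to its last such vertex $v'$, via $z(v)$, $S_Q$ and $z(v')$. The new walk has at most 10 vertices in $N[Y'_j]$. It therefore meets $N[y]$ for at most 20 targets $y\in Y'_j$. Thus $Y'$ is shallow and $w(Y')\ge w(Y)/4$. Apply Proposition 7. ∎

## 6. Large groups of targets force a separator

It remains to handle common neighbours of targets with very different weights. The following proposition does this with only a constant loss.

**Proposition 10.** There is an absolute constant $a$ such that the following holds with $D=t^a$. Let a thin set $Y$ be partitioned into *groups*. Suppose each group consists of at least $D$ targets of equal weight, all within distance 2 of a vertex called its *centre*. Suppose the groups with any one centre weigh at most $w(Y)/D$ in total. Then $\mathsf A\ge w(Y)/16$.

*Proof.* Scale so that $w(Y)=1$. Each target then weighs at most $1/D$. By Lemma 4 it suffices to find a connected set $S$ such that
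$$w(N[S])\le\tfrac14\quad\text{and every component of }G-S\text{ weighs at most }\tfrac12. \tag{1}$$
We will need $D$ to exceed finitely many fixed polynomials in $t$, and this determines $a$.

We use the following fact about shortest paths.

> $(*)$ Let $G'$ be an induced subgraph containing the centre $z$ of a group. A shortest path in $G'$ meets $N[y]$ for at most 14 members $y$ of the group with $N[y]\subseteq V(G')$.

Indeed, the vertices of these sets are within distance 3 of $z$ in $G'$. So at most 7 of them lie on the path, and each belongs to at most two of the sets.

Apply Theorem B. As in every tree-decomposition, some bag $B$ has the property that each component of $G-B$ weighs at most $1/2$. Call these components *pieces*. For a piece $P$, the set $N(P)$ is a clique of order less than $t^2$ in the torso of $B$.

**Case 1: the set $Z$ of vertices of torso degree at least $\Delta=2t^4$ has $|Z|<t^2$.**

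For each pair $u,v$ contained in some $N(P)$, choose one such piece $P$ and a shortest $u$–$v$ path in $G[N[P]]$. Let $S$ be the union of $B$ and these paths. It is connected. Fix a group with centre $z\notin Z$. We count its members $y\in N[S]$, which are of three kinds.

- $N[y]$ meets $Z$. There are at most $2t^2$ such members.
- $N[y]$ avoids $Z$ but contains some $b\in B$. Then a walk of length at most 3 joins $z$ to $b$ and avoids $Z$. Its first vertex in $B$ is either $z$ or a neighbour of the piece containing $z$. Its successive vertices in $B$ are equal or adjacent in the torso. So there are at most $t^2\Delta^3$ choices of $b$, and at most $2t^2\Delta^3$ such members.
- $N[y]$ lies in a piece $P$. Then $z\in N[P]$, and $N[y]$ meets a path chosen in $G[N[P]]$. The ends of that path lie in a set of at most $\Delta$ vertices determined by $z$: its closed torso neighbourhood if $z\in B$, and the neighbourhood of its piece otherwise. By $(*)$ there are at most $14\Delta^2$ such members.

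The groups with centres in $Z$ weigh at most $t^2/D$. Hence $w(N[S])=O(t^{14}/D)$, and (1) holds.

**Case 2: the torso has no $K_h$ minor, where $h=2t^2$.** Put
$$\varepsilon=\frac1{8h^2},\qquad\rho=\frac{3h}\varepsilon,\qquad\delta=\frac\varepsilon{\rho+1},\qquad M=\frac{t^4}{\delta^2}.$$

*Step 1: there are no $M$ disjoint connected sets $T_i$ with $w(N[T_i])\ge\delta$.*

Suppose there are. We use dependent random choice. Call an ordered pair of distinct targets *bad* if fewer than $t^2$ of the sets $N[T_i]$ contain both. For some $i$, the sum of $w(y)w(y')$ over the bad pairs in $N[T_i]$ is less than $t^2/M$.

Draw $t$ targets independently from this $N[T_i]$, with probabilities proportional to weight. Two given draws form a bad pair with probability less than $1/t^2$. They coincide with probability at most $1/(D\delta)\le1/t^2$. So there are $t$ distinct targets containing no bad pair. Discard the at most $t$ sets $T_i$ that contain one of them. Each pair can still be joined through its own set, which gives a $K_t$-subdivision.

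*Step 2: a connected core.*

Take a breadth-first spanning tree of $G$, and let $T_v$ be the subtree rooted at $v$. The set $S_0=\{v:w(N[T_v])\ge\delta\}$ is a subtree containing the root. By Step 1 it has fewer than $M$ leaves, so it is a union of fewer than $M$ shortest paths. By $(*)$,
$$w(N[S_0])\le14M/D\le1/8.$$

Call $T_v$ a *cell* if $v\notin S_0$ and the parent of $v$ is in $S_0$. The cells partition $V(G)\setminus S_0$. Each is connected, is adjacent to $S_0$, and has a closed neighbourhood of weight less than $\delta$. Let $H$ be the adjacency graph of the cells. We identify a set of cells with its union, and $N[\cdot]$ still refers to $G$.

Call a set $X$ of cells *cheap* if $w(X)\le\varepsilon$ and $w(N[X]\setminus S_0)\le h\varepsilon$. If $X$ is a union of at most $h$ cheap sets, then $S_0\cup X$ is connected and its closed neighbourhood weighs at most $1/4$. So we obtain (1), unless for every such $X$ the graph $H-X$ has a component $\beta(X)$ of weight greater than $1/2$. Assume the latter. Each $\beta(X)$ meets $B$, since it is too heavy to lie in a piece.

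*Step 3: a contradiction.* We adapt the separator argument of Alon, Seymour and Thomas [1].

Consider families $C_1,\dots,C_k$ of disjoint, connected, pairwise adjacent sets of cells, each meeting $B$, together with cheap sets $X_i\subseteq C_i$. With $X=\bigcup_iX_i$, we require that $Q=\beta(X)$ be disjoint from all the $C_i$. The empty family qualifies. The sets $C_i\cap B$ form a $K_k$ minor of the torso, so $k<h$.

Choose a family with $|Q|$ minimum, and then with $k$ minimum. Every $C_i$ has a neighbour in $Q$, since otherwise it could be dropped.

Let $A_0$ be the set of cells of $Q$ that meet $B$. For $i\ge1$, let $A_i$ be the set of cells of $Q$ adjacent to $C_i$. No walk of length at most $\rho$ in $H[Q]$ meets all of $A_0,\dots,A_k$. Such a walk would be cheap, and adding it as $C_{k+1}=X_{k+1}$ would shrink $Q$.

For a cell $x\in Q$, let $d_i(x)$ be the least length of a walk in $H[Q]$ that visits $A_0,\dots,A_i$ in order and ends at $x$. For $1\le s\le\rho$, put
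$$L_s=\{x\in Q: d_i(x)=s\text{ for some }i\}.$$
Each $d_i$ changes by at most 1 along an edge. So a target in $Q$ belongs to $N[L_s]$ for at most $3h$ values of $s$. Choose $L=L_s$ with $w(N[L]\cap Q)\le3h/\rho=\varepsilon$. Since $N[L]\setminus S_0\subseteq Q\cup X$ and $w(X)\le(h-1)\varepsilon$, the set $L$ is cheap.

On $Q'=\beta(X\cup L)\subseteq Q$, each $d_i$ is everywhere below $s$ or everywhere above $s$. Also $d_0=0$ on $A_0$, and $d_i=d_{i-1}$ on $A_i$. If $Q'$ met every $A_i$, induction would give $d_k<s$ on $Q'$, producing a forbidden walk. So $Q'$ misses some $A_i$, and necessarily $i\ge1$.

Let $C_i'$ be the component of $H[C_i\cup(Q\setminus Q')]$ that contains $C_i$. Replace $C_i$ by $C_i'$ and $X_i$ by $L\cap C_i'$, and let $X'$ be the new union. A cell of $Q\setminus C_i'$ that is adjacent to $C_i'$ must lie in $Q'$, so its neighbours in $C_i'$ lie in $L$. Hence all outside neighbours of $Q\setminus C_i'$ in $H$ belong to $X'$. It follows that
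$$Q'\subseteq\beta(X')\subseteq Q\setminus C_i'.$$
The last set is smaller than $Q$, because $\emptyset\ne A_i\subseteq C_i'$. This contradicts minimality. ∎

## 7. Proof of Theorem 1

By Lemma 3 it suffices to treat a thin set $W$, scaled so that $w(W)=1$. Every single class of $W$ is regular.

**(c)** There is only one class, so Proposition 9 applies.

**(b)** The targets of weight at least $1/(2n)$ carry half of the weight and occupy $O(\log n)$ classes. Apply Proposition 9 to the class of largest total weight.

**(a)** Take $D$ from Proposition 10 and put $\gamma=1/(10D)$. The targets of weight greater than $\gamma/100$ occupy $O(\log t)$ classes. If they weigh at least $1/10$ in total, apply Proposition 9 to one of those classes. Otherwise discard them.

Choose $g=O(\log t)$ with $K^g\ge20D$. Among the remaining targets, say that $z$ *dominates* $y$ if they have a common neighbour and $w(z)\ge K^gw(y)$. Take a maximal partial assignment of targets to targets dominating them, subject to each $z$ receiving total weight at most $\gamma$.

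Call $z$ *saturated* if it receives more than $\gamma/2$. There are at most $2/\gamma$ saturated targets, of total weight at most $1/50$. By maximality, an unassigned target is dominated only by saturated targets.

The targets of one class assigned to the same $z$ form a group with centre $z$. The groups with fewer than $D$ members weigh at most $\sum_z2DK^{-g}w(z)\le1/10$. If the other groups weigh at least $1/10$, they satisfy the hypotheses of Proposition 10, and $\mathsf A\ge1/160$.

Otherwise the unassigned, unsaturated targets weigh at least $1-3/10-1/50>1/2$, and none of them dominates another. Split them by class index modulo $g$. Each part is regular, and some part weighs at least $1/(2g)$. Proposition 9 gives $\mathsf A=\Omega(1/(t\log t))$. ∎

## 8. Proof of Theorem 2

The game lasts $n$ moves, so the problem is in PSPACE. For hardness we turn the example of [8] into a device for evaluating polynomials.

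### A payment game

Let $I$ be a finite set of items, and let $f:2^I\to\mathbb F_2$ satisfy $f(\emptyset)=0$. In state $S\ne I$, Alice moves if $f(S)=0$ and Bob moves otherwise. The mover adds an item to $S$, and the *other* player scores one point. Alice's optimal future score $v(S)$ satisfies $v(I)=0$ and
$$v(S)=\begin{cases}\max_{i\notin S}v(S+i),&f(S)=0,\\ 1+\min_{i\notin S}v(S+i),&f(S)=1.\end{cases}$$
We claim that
$$v(S+i)\le v(S)\le v(S+i)+1\qquad(i\notin S).\tag2$$
Use downward induction. Comparison with $v(S+i+j)$ shows that $v(S+i)$ and $v(S+j)$ differ by at most 1. The recursion then gives (2).

Suppose $f$ is a polynomial of bounded degree in the indicators $x_i$ of $i\in S$. Over $\mathbb F_2$,
$$\prod_{i\in J}x_i=\sum_{\emptyset\ne X\subseteq J}\ \bigvee_{i\in X}x_i\qquad(J\neq\emptyset).$$
So in polynomial time we can find a family $\mathcal F$ of nonempty sets such that $f(S)$ is the parity of the number of members of $\mathcal F$ meeting $S$.

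Define a graph $G_f$ as follows. For each item $i$, take an edge $a_ib_i$. For each $X\in\mathcal F$, add a vertex adjacent to the $b_i$ with $i\in X$. Add two more vertices adjacent to every $b_i$. The $a_i$ have weight 1 and all other vertices have weight 0. This graph is connected and bipartite. For $S\ne\emptyset$, the set $R_S=N[\{b_i:i\in S\}]$ satisfies $|R_S|\equiv f(S)\pmod2$.

**Lemma 11.** $\mathsf A(G_f)=1+v(\emptyset)$.

*Proof.* During play, let $S$ be the set of $i$ for which $b_i$ is taken. Once $S$ is nonempty and all taken vertices lie in $R_S$, either player can use the following rule.

- If the opponent has just taken some $b_j$ and $a_j$ is untaken, take $a_j$.
- Otherwise take an untaken vertex of $R_S$, if there is one.
- Otherwise the taken set is exactly $R_S$. By parity, this player is the mover in the payment game. Take $b_j$ for an optimal item $j$.

Alice can start with $a_i$ for an optimal first item $i$, which forces Bob to take $b_i$, and then follow the rule. By (2), the number of vertices she has collected under the first clause, plus $v(S)$, never decreases. So she gets at least $1+v(\{i\})=1+v(\emptyset)$.

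Conversely, if Alice starts with $a_i$ or $b_i$, Bob takes the other one. If she starts elsewhere, he takes an adjacent $b_i$. He then follows the rule. Apart from $a_i$, Alice can get $a_j$ only if Bob takes $b_j$. By (2), the number of these later moves of Bob, plus $v(S)$, never increases. So she gets at most $1+v(\{i\})\le1+v(\emptyset)$. ∎

### The reduction

We reduce from the PSPACE-complete problem of deciding a sentence
$$\Phi=\forall u_1\exists u_2\cdots\forall u_{2m-1}\exists u_{2m}\ \phi,$$
where $\phi$ is a 3-CNF. By repeating a clause if necessary, assume that the number of clauses is even.

The items are arranged as follows.

- For $i\le2m$, layer $L_i$ consists of the two literals of $u_i$.
- Layer $L_{2m+1}$ consists of the clauses.
- There are two further items $z,z'$.

Call all of these *ordinary*, and let their number be $2q$. Add two dummy items on which $f$ will not depend.

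A *prefix of length $s$* is a set consisting of one item from each of $L_1,\dots,L_s$. Put $\ell_i=\sum_{p\in L_i}x_p$. Let $e_1,e_2,\dots$ list the polynomials $x_px_{p'}$, over unordered pairs of distinct items in one layer, and the polynomials $\ell_{i+1}(1+\ell_i)$ for $1\le i\le2m$. Put
$$J=\sum_ie_i+\sum_{i<j}e_ie_j.$$
On a prefix all the $e_i$ vanish, so $J=0$. If adding one layer item to a prefix gives a non-prefix, then exactly one or two of the $e_i$ equal 1, so $J=1$.

Let $\sigma$ be the sum of the variables of all ordinary items. Define
$$T=\ell_{2m}\sum_{C\in L_{2m+1}}x_C\Big(1+\prod_{p\in C}(1+x_p)\Big),$$
$$f=\sigma+(1+\sigma)(1+x_zx_{z'})(J+x_z+x_{z'}+x_zT).$$
Then $f(\emptyset)=0$ and $\deg f\le9$. On a prefix of length $2m+1$, the polynomial $T$ indicates whether the chosen clause is satisfied.

Whenever $\sigma=1$, Bob is the mover. So he always chooses at least $q$ ordinary items.

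**If $\Phi$ is false, then $v(\emptyset)\ge q+1$.** Alice builds a prefix following a falsifying strategy, and finishes it with an unsatisfied clause. Choosing a dummy does not change the mover. Consider Bob's first ordinary choice that does not extend the prefix. It occurs at the latest just after Alice chooses the clause. Whether it is a layer item, $z$ or $z'$, it produces $\sigma=0$ and $f=1$. At most $2m+2<2q$ ordinary items have been chosen at this point. So Bob must choose an additional ordinary item while $\sigma=0$.

**If $\Phi$ is true, then $v(\emptyset)=q$.** Bob chooses only ordinary items, and keeps $f=0$ whenever $\sigma=0$. Suppose the ordinary items chosen so far form a prefix of even length $s$, and Alice adds an ordinary item $p$. Bob replies as follows.

- If $s<2m$ and $p\in L_{s+1}$, he extends the prefix following a satisfying strategy.
- If $s=2m$ and $p$ is a clause, he chooses $z$. Then $J=0$ and $T=1$, so $f=0$.
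- If $p$ is any other layer item, he chooses $z$. Then $J=1$. Also $T=0$, since either no clause is chosen or $\ell_{2m}=0$. So $f=0$.
- If $p\in\{z,z'\}$, he chooses the other one.

In the second and third cases he chooses $z'$ at his next move, unless Alice has already done so. Once both $z$ and $z'$ are chosen, $f=\sigma$ for the rest of the game. Thus Bob chooses exactly $q$ items.

The total weight of $G_f$ is $2q+2$. By Lemma 11, Alice gets more than half of it exactly when $\Phi$ is false. Since PSPACE is closed under complement, Theorem 2 follows. ∎
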